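\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{R}}
\newcommand{\isd}{\mathrm{ISD}}
\newcommand{\dV}{\mathrm{d}V}
\newcommand{\mmu}{\boldsymbol{\mu}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{On the splitting and rigidity of Ricci shrinkers\\ near generalized cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof that $N^n\times\R^{m-n}$ and its finite smooth quotients are isolated among Ricci shrinkers in the pointed Gromov--Hausdorff topology whenever the closed Einstein manifold $N$ is rigid. This contains the theorem of Li and Zhang, in which $N$ is $H$-stable and has an obstruction of order $3$. The proof rests on two integral identities for the Hessian of an eigenfunction of the weighted Laplacian. They force every shrinker near the cylinder to split off $\R^{m-n}$ exactly. No gauge fixing on the cylinder, rigidity inequality or iteration is needed.
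\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^m,g)$ be complete and connected, and let $f$ be a smooth function on $M$. The triple $(M,g,f)$ is called a Ricci shrinker when
\begin{equation}\label{eq:shrinker}
\Rc+\na^2f=\frac12 g.
\end{equation}
After adding a constant to $f$, we always arrange that
\begin{equation}\label{eq:normal}
\Sc+|\na f|^2=f.
\end{equation}

Shrinkers are the blow-up limits of type-I singularities of the Ricci flow \cite{EMT11}. They are classified up to dimension $3$ (see \cite{CCZ08}). In higher dimensions one studies the space of all $m$-dimensional shrinkers, based at minimum points of their potentials, with the pointed Gromov--Hausdorff topology \cite{LLW21}. A shrinker is \emph{rigid} if all shrinkers near it in this space are isometric to it.

For compact shrinkers, rigidity is a question of deformation theory, developed by Podest\`a--Spiro \cite{PS15} and Kr\"oncke \cite{Kr16}. Round spheres, complex projective spaces \cite{Kr16,LZ22} and $S^2\times S^2$ \cite{SZ21} are rigid.

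For a non-compact shrinker, pointed closeness says nothing about the ends, and the problem is harder. Li--Wang \cite{LW24a} settled the case of $S^{m-1}\times\R$, and Colding--Minicozzi \cite{CM25} that of all round cylinders. Bamler--Lai \cite{BL26} recently reproved the latter result with their PDE--ODI principle. Li--Zhang \cite{LZ23} treated $N\times\R^{m-n}$ and its quotients when the Einstein manifold $N$ is $H$-stable and has an obstruction of order $3$. Fang--Li \cite{FL26} then showed that it suffices for $N$ to be rigid. The proofs in \cite{CM25,LZ23,FL26} share one plan. They fix a gauge on the cylinder, expand the shrinker equation to second or higher order to obtain a rigidity inequality, and iterate the contraction and extension scheme of \cite{CIM15}.

We give a proof that needs none of these three steps. Throughout, $(N^n,g_N)$ is a closed connected Einstein manifold with $\Rc(g_N)=g_N/2$. We put $d=m-n\ge0$ and
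\[
(\bar M,\bar g,\bar f)=\bigl(N\times\R^d,\ g_N\times g_E,\ |z|^2/4+n/2\bigr),\qquad
(\hat M,\hat g,\hat f)=(\bar M,\bar g,\bar f)/\Gamma .
\]
Here $\Gamma$ is a finite, possibly trivial, group of isometries that preserves $\bar f$ and acts freely. Fix a minimum point $\hat p$ of $\hat f$.

\begin{thm}[Main Theorem]\label{thm:main}
Suppose that $(N,g_N)$ has an obstruction of order $3$ (Definition \ref{def:obs}), or that it is rigid. Then every $m$-dimensional Ricci shrinker $(M,g,f,p)$ sufficiently close to $(\hat M,\hat g,\hat f,\hat p)$ in the pointed Gromov--Hausdorff topology is isometric to $(\hat M,\hat g)$.
\end{thm}

This is the main theorem of \cite{LZ23}, in the stronger form without $H$-stability that is due to \cite{FL26}. Our contribution is the proof. It goes through the following splitting theorem, which holds for every $N$, rigid or not.

\begin{thm}[Splitting]\label{thm:split}
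Let $m$-dimensional Ricci shrinkers $(M_i,g_i,f_i,p_i)$ converge to $(\hat M,\hat g,\hat f,\hat p)$ in the pointed Gromov--Hausdorff sense. After passing to a subsequence, each $M_i$ has a normal cover with group $\Gamma$ that is isometric to $(N,g_i')\times\R^d$, where $(N,g_i',f_i')$ are Ricci shrinkers and $(g_i',f_i')\to(g_N,n/2)$ smoothly.
\end{thm}

The argument has three parts. For trivial $\Gamma$ only the first two are needed.

\medskip
(I) Two integral identities.

Put $F=f-m/2$, so that $\Delta_fF=-F$. A shrinker near $\bar M$ has eigenfunctions $v$ close to multiples of the coordinates $z_j$, with $\Delta_fv=-(\frac12+\lambda)v$ and $\lambda$ small. Integrating the equations for $v^2$ and $|\na v|^2$ against $1$ and against $F$, with the measure $e^{-f}\dV_g$, gives
\begin{equation}\label{eq:intro}
\int|\na^2v|^2=\lambda\int|\na v|^2,\qquad
\int F|\na^2v|^2=\lambda\Bigl(\lambda-\frac12\Bigr)\int Fv^2 .
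\end{equation}
If $\int v^2=1$, then $\int|\na v|^2$ is close to $\frac12$ and $\int Fv^2$ is close to $1$. So unless $\na^2v\equiv0$, the mean value of $F$ with respect to the density $|\na^2v|^2e^{-f}$ is close to $-1$.

\medskip
(II) A sign on the cylinder.

The Hessian $\na^2v$ is an eigentensor of the stability operator $\LL$. On $\bar M$, the same mean value is nonnegative for every eigentensor of $\LL$, by an elementary property of Hermite polynomials. Fatou's lemma then shows that $\na^2v\equiv0$ on all shrinkers close enough to $\bar M$. These shrinkers therefore split.

\medskip
(III) Quotients.

For nontrivial $\Gamma$, the coordinates $z_j$ live on a cover that is at first defined only over a compact part of $M_i$. We apply (I) and (II) on a sublevel set of $f_i$ and use pseudolocality once. This bounds the curvature of $M_i$ everywhere, and then the cover extends to all of $M_i$.

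\medskip
Several ingredients come from earlier work. The first identity in \eqref{eq:intro} is the integrated Bochner formula, whose equality case gives the splitting theorem of Cheng--Zhou \cite{ChZ17}. Colding--Minicozzi \cite{CM25} used the same eigenfunctions and the equation for their Hessians to propagate almost splitting. Moving outward by pseudolocality is a step in \cite{LW24a,CM25,LZ23}. The Hermite identity \eqref{eq:hermite} also appears in \cite{FL26}, where the second variation of the shrinker equation is tested against $(|z|^2-2d)g_N$ and found to have a sign. The second identity in \eqref{eq:intro} may be viewed as an exact counterpart of that test, valid on the unknown shrinker itself. Using it to obtain exact splitting is the new point. We do not recover the quantitative rigidity inequalities of \cite{LZ23,FL26}, and we use no result from those two papers.

In Section 2 we recall the obstruction of order $3$ and check that it makes $N$ isolated. Section 3 derives \eqref{eq:intro} in a localized form, and Section 4 proves the splitting. Section 5 treats quotients and completes the proofs of Theorems \ref{thm:main} and \ref{thm:split}.

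\section{Rigidity of the compact factor}

This section is a standard Lyapunov--Schmidt argument, in the manner of \cite{PS15,Kr16,LZ23}. It serves only to convert the hypothesis of \cite{LZ23} into the form that we use. Fix $\alpha\in(0,1)$.

By the Lichnerowicz estimate, the first nonzero eigenvalue of $-\Delta$ on $N$ satisfies
\begin{equation}\label{eq:lich}
\lambda_1(N)\ge\frac{n}{2(n-1)}>\frac12 .
\end{equation}
Thus $2\Delta+1$ is invertible. By the implicit function theorem, for each $g$ near $g_N$ in $C^{2,\alpha}$ the equation
\begin{equation}\label{eq:EL}
2\Delta_gf-|\na f|_g^2+\Sc(g)+f-n=0
\end{equation}
has a unique solution $f_g$ near $n/2$, depending smoothly on $g$. Up to an additive constant, $f_g$ is the minimizer of Perelman's entropy $\mmu(g,1)$; see \cite{SW15}. Define the smooth map
\[
\Phi(g)=\frac12g-\Rc(g)-\na_g^2f_g\in C^{\alpha}.
\]
The potential of a shrinker solves \eqref{eq:EL}, so $\Phi(g)=0$ for every shrinker $(g,f)$ near $(g_N,n/2)$.

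Write $\Phi'$, $\Phi^{(2)}$, $\Phi^{(3)}$ for the derivatives of $\Phi$ at $g_N$, and $\delta$ for the divergence of $g_N$. Let $\LL h=\Delta h+2\Rm(h)$, where $\Rm(h)_{ij}=R_{ikjl}h_{kl}$. The operator $\LL$ preserves $\ker\delta$, and $\Phi'=\frac12\LL$ there (see \cite{CZ12}). Let $\isd=\ker\LL\cap\ker\delta$, a finite-dimensional space, and let $Y$ be its $L^2$-orthogonal complement in $\ker\delta$. By elliptic theory, the orthogonal projections $\pi_{\isd}$ and $\pi_Y$ are bounded on H\"older spaces, and $\Phi':Y\cap C^{2,\alpha}\to Y\cap C^\alpha$ is an isomorphism. For $h_1\in\isd$, define $h_2\in Y$ and $Q(h_1)\in\isd$ by
\begin{gather*}
\Phi'(h_2)+\pi_Y\Phi^{(2)}(h_1,h_1)=0,\\
Q(h_1)=\pi_{\isd}\Bigl(\tfrac12\Phi^{(2)}(h_1,h_1)+\tfrac12\Phi^{(2)}(h_1,h_2)+\tfrac16\Phi^{(3)}(h_1,h_1,h_1)\Bigr).
\end{gather*}

\begin{defn}[\cite{LZ23}]\label{def:obs}
$(N,g_N)$ has an \textbf{obstruction of order $3$} if, for some $\ep>0$, we have $\|Q(h_1)\|_{L^2}\ge\ep\|h_1\|_{L^2}^3$ whenever $h_1\in\isd$ and $\|h_1\|_{L^2}<\ep$.
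\end{defn}

\begin{prop}\label{prop:compact}
Suppose that $(N,g_N)$ has an obstruction of order $3$ or is rigid. If Ricci shrinkers $(N,g_i',f_i')$ converge smoothly to $(N,g_N,n/2)$, then $g_i'$ is isometric to $g_N$ for all large $i$.
\end{prop}

\begin{proof}
In the rigid case there is nothing to prove. Otherwise, use Ebin's slice theorem \cite{Eb70}: after pulling back by diffeomorphisms tending to the identity, $h=g_i'-g_N$ is divergence-free and tends to $0$ in $C^{2,\alpha}$. Write $h=h_1+y$ with $h_1\in\isd$ and $y\in Y$, and let $\|\cdot\|$ be the $C^{2,\alpha}$ norm. The $Y$-component of $\Phi(g_N+h)=0$ reads
\[
\Phi'(y)+\tfrac12\pi_Y\Phi^{(2)}(h,h)=O(\|h\|^3).
\]
Hence $\|y\|\le C\|h\|^2$, so $\|y\|\le C\|h_1\|^2$, and then $y=\frac12h_2+O(\|h_1\|^3)$. Substituting this in the $\isd$-component gives $Q(h_1)=O(\|h_1\|^4)$. All norms on $\isd$ are equivalent, so the obstruction forces $h_1=0$ for large $i$. Then $y=0$ as well.
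\end{proof}

\section{Eigenfunctions on Ricci shrinkers}

Let $(M^m,g,f)$ be a Ricci shrinker and $p$ a minimum point of $f$. Set
\[
F=f-\frac m2,\qquad \Delta_f=\Delta-\na_{\na f},\qquad \LL=\Delta_f+2\Rm .
\]
Integrals are taken with respect to $e^{-f}\dV_g$ unless another measure is shown. We have $\Sc\ge0$ by \cite{Ch09}, so \eqref{eq:shrinker} and \eqref{eq:normal} give
\begin{equation}\label{eq:basic}
|\na f|^2\le f,\qquad \Delta_fF=-F .
\end{equation}
By \cite{CZ10,HM11}, the potential satisfies
\begin{equation}\label{eq:growth}
f\ge\tfrac14\bigl(\operatorname{dist}(p,\cdot)-5m\bigr)_+^2 .
\end{equation}
The associated Ricci flow is $g(\sigma)=(1-\sigma)(\psi^\sigma)^*g$ for $\sigma<1$, where $\psi^\sigma$ is generated by $\na f/(1-\sigma)$ and $\psi^0=\mathrm{Id}$.

If $\Delta_fv=-\mu v$ and $\lambda=\mu-\frac12$, then
\begin{align}
\tfrac12\Delta_fv^2&=|\na v|^2-\mu v^2,\label{eq:B0}\\
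\tfrac12\Delta_f|\na v|^2&=|\na^2v|^2-\lambda|\na v|^2,\label{eq:B1}\\
\LL\na^2v&=(1-\mu)\na^2v.\label{eq:B2}
\end{align}
Equation \eqref{eq:B1} is the Bochner formula. Equation \eqref{eq:B2} is also standard \cite[Section 2]{CM25}. It follows from the Ricci flow identity $(\partial_\sigma-\Delta_L)\na^2u=\na^2(\partial_\sigma-\Delta)u$ of \cite[Chapter 2]{CLN06}, where $\Delta_L$ is the Lichnerowicz Laplacian. Take $u=v\circ\psi^\sigma$ at $\sigma=0$, and note that $\Delta_L-L_{\na f}=\LL-1$ by \eqref{eq:shrinker}.

For the sake of quotients, we work on the following spaces.

\begin{defn}
A \textbf{shrinker domain of height $s$} is a connected finite cover $(\Omega,g,f)$ of the set $\{f<s\}$ in a Ricci shrinker, where $s$ is a regular value of $f$ or $s=\infty$.
\end{defn}

In particular, a Ricci shrinker is a domain of height $\infty$. Let $W_0^{1,2}$ be the closure of $C_c^\infty(\Omega)$ in the weighted Sobolev norm. Eigenfunctions on $\Omega$ are always taken in $W^{1,2}_0$.

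\begin{lem}\label{lem:decay}
On a shrinker domain, $-\Delta_f$ has discrete spectrum $0\le\mu_0\le\mu_1\le\cdots$. If $v$ is an eigenfunction with eigenvalue $\mu\le1$ and $\int v^2=1$, then for every $a\in(0,1)$,
\[
\int\bigl(v^2+|\na v|^2\bigr)e^{af}\le C(m,a).
\]
\end{lem}

\begin{proof}
For $u\in C_c^\infty(\Omega)$, \eqref{eq:basic} gives
\[
\int Fu^2=2\int u\la\na u,\na f\ra\le\frac12\int fu^2+2\int|\na u|^2 .
\]
Hence, for all $u\in W_0^{1,2}$,
\begin{equation}\label{eq:hardy}
\int fu^2\le m\int u^2+4\int|\na u|^2 .
\end{equation}
Together with \eqref{eq:growth} and Rellich's theorem, this makes $W^{1,2}_0\subset L^2$ compact, so the spectrum is discrete.

The decay is an Agmon estimate. Let $\xi=\frac a2\min\{f,k\}$ and $u=e^\xi v$. Testing the equation for $v$ against $e^{2\xi}v$ gives
\[
\int|\na u|^2=\int(\mu+|\na\xi|^2)u^2\le\int\Bigl(1+\frac{a^2}4f\Bigr)u^2 .
\]
By \eqref{eq:hardy}, $\int fu^2\le\frac\Lambda2\int u^2$ with $\Lambda=2(m+4)/(1-a^2)$. Splitting $\Omega$ at the level $f=\Lambda$, we get $\int u^2\le e^\Lambda+\frac12\int u^2$. So $\int u^2$, $\int fu^2$ and $\int|\na u|^2$ are bounded by $C(m,a)$. Since $e^\xi|\na v|\le|\na u|+\sqrt f\,|u|$, the estimate follows on letting $k\to\infty$.
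\end{proof}

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The next lemma is the localized form of \eqref{eq:intro}.

\begin{lem}\label{lem:moment}
Let $v$ be as in Lemma \ref{lem:decay}, on a domain of height $s$, and let $\lambda=\mu-\frac12$. Let $1\le\tau<s-1$ and $\eta=\chi(f-\tau)$. For every $a\in(0,1)$,
\begin{align}
\int\eta|\na^2v|^2&=\lambda\int\eta|\na v|^2+O(e^{-a\tau}),\label{eq:M0}\\
\int\eta F|\na^2v|^2&=\lambda\Bigl(\lambda-\frac12\Bigr)\int\eta Fv^2+O(e^{-a\tau}),\label{eq:M1}
\end{align}
where the implied constants depend only on $m$ and $a$.
\end{lem}

\begin{proof}
By \eqref{eq:basic}, the functions $\Delta_f\eta$ and $\Delta_f(\eta F)+\eta F$ are supported in $\{\tau\le f\le\tau+1\}$ and bounded by $C\tau^2$. Their integrals against $v^2$ and $|\na v|^2$ are therefore $O(e^{-a\tau})$, by Lemma \ref{lem:decay} with an exponent between $a$ and $1$. Multiplying \eqref{eq:B1} by $\eta$ and integrating by parts gives \eqref{eq:M0}. Multiplying \eqref{eq:B0} and \eqref{eq:B1} by $\eta F$ gives
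\begin{align*}
\int\eta F|\na v|^2&=\Bigl(\mu-\frac12\Bigr)\int\eta Fv^2+O(e^{-a\tau}),\\
\int\eta F|\na^2v|^2&=\Bigl(\lambda-\frac12\Bigr)\int\eta F|\na v|^2+O(e^{-a\tau}).
\end{align*}
These two equations yield \eqref{eq:M1}.
\end{proof}

\section{Splitting near generalized cylinders}

In this section $d\ge1$. Because $N$ is Einstein, the function $\bar F=\bar f-m/2=|z|^2/4-d/2$ depends only on $z$.

\begin{lem}\label{lem:sign}
Let $T\in L^2$ be a smooth symmetric $2$-tensor on $\bar M$ with $\LL T=\kappa T$ for a constant $\kappa$. Then $\int\bar F|T|^2\ge0$.
\end{lem}

\begin{proof}
Put $f_E=|z|^2/4$. The $L^2$ eigenfunctions of $-\Delta_{f_E}$ on $\R^d$ are the Hermite polynomials, and those of degree $k$ have eigenvalue $k/2$. For such a polynomial $u$, the difference $z\cdot\na u-ku$ has lower degree and so is orthogonal to $u$. Since $\bar F=-\Delta_{f_E}f_E$,
\begin{equation}\label{eq:hermite}
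\int_{\R^d}\bar Fu^2e^{-f_E}\,\mathrm dz=\int_{\R^d}u\,(z\cdot\na u)\,e^{-f_E}\,\mathrm dz=k\int_{\R^d}u^2e^{-f_E}\,\mathrm dz .
\end{equation}

On $\bar M$ we have $\LL=\Delta_{f_E}+A$, where $A$ is a self-adjoint elliptic operator on the bundle $S^2(T^*N\oplus\R^d)$ over $N$, independent of $z$. Expand $T=\sum_lu_l(z)S_l$ in an orthonormal basis of sections with $AS_l=\alpha_lS_l$ and $\alpha_l\to-\infty$. Each $u_l$ lies in $L^2$ and satisfies $-\Delta_{f_E}u_l=(\alpha_l-\kappa)u_l$. So finitely many $u_l$ are nonzero, and these are Hermite polynomials. Integrating first over $N$ and then using \eqref{eq:hermite} proves the lemma.
\end{proof}

\begin{defn}\label{def:conv}
Shrinker domains $(\Omega_i,g_i,f_i)$ of heights $s_i\to\infty$ \textbf{converge} to a shrinker $(M_\infty,g_\infty,f_\infty)$ if there are open sets $U_i$ exhausting $M_\infty$ and embeddings $\phi_i:U_i\to\Omega_i$ such that $\phi_i^*(g_i,f_i)\to(g_\infty,f_\infty)$ in $C^\infty_{\mathrm{loc}}$ and, for each $c$,
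\begin{equation}\label{eq:capture}
\{f_i\le c\}\subset\phi_i\bigl(\{f_\infty\le c+1\}\bigr)\quad\text{for all large }i .
\end{equation}
\end{defn}

For the rest of the section, $m$-dimensional domains $(\Omega_i,g_i,f_i)$ converge to $(\bar M,\bar g,\bar f)$, and we suppress $\phi_i$. Let $v_{i,0},\dots,v_{i,d}$ be orthonormal eigenfunctions on $\Omega_i$ for the lowest eigenvalues $\mu_{i,0}\le\dots\le\mu_{i,d}$. Put $V=\int_{\bar M}1$.

\begin{lem}\label{lem:spec}
After passing to a subsequence and rotating the coordinates $z$, we have $\mu_{i,j}\to\frac12$ and $v_{i,j}\to z_j/\sqrt{2V}$ in $C^\infty_{\mathrm{loc}}$ for $1\le j\le d$.
\end{lem}

\begin{proof}
Use cutoffs of $1,z_1,\dots,z_d$ as test functions in the min--max principle. This gives $\mu_{i,0}\to0$ and $\limsup\mu_{i,d}\le\frac12$. By interior elliptic estimates, a subsequence of each $v_{i,j}$ converges in $C^\infty_{\mathrm{loc}}$. By Lemma \ref{lem:decay} and \eqref{eq:capture}, no $L^2$ mass is lost. So the limits are orthonormal eigenfunctions on $\bar M$ with eigenvalues at most $\frac12$, and the limit of $v_{i,0}$ has eigenvalue $0$. By separation of variables and \eqref{eq:lich}, the only eigenvalues at most $\frac12$ are $0$, with the constants as eigenfunctions, and $\frac12$, with the linear functions of $z$. Since $\int z_jz_k=2V\delta_{jk}$, the lemma follows.
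\end{proof}

We keep this subsequence. The next proposition is the main step of the paper.

\begin{prop}\label{prop:hess}
Let $a\in(0,1)$, and let $\tau_i\to\infty$ with $\tau_i<s_i-1$. Then, for $1\le j\le d$ and all large $i$,
\[
\int_{\{f_i\le\tau_i\}}|\na^2v_{i,j}|^2\le e^{-a\tau_i}.
\]
\end{prop}

\begin{proof}
Suppose that the estimate fails along a subsequence for some $j$. Write $v_i=v_{i,j}$, $\lambda_i=\mu_{i,j}-\frac12$, $F_i=f_i-m/2$ and $\eta_i=\chi(f_i-\tau_i)$. Then
\[
E_i:=\int\eta_i|\na^2v_i|^2>e^{-a\tau_i}.
\]
By Lemmas \ref{lem:spec} and \ref{lem:decay}, and by \eqref{eq:hermite} with $k=1$,
\[
\lambda_i\to0,\qquad\int\eta_i|\na v_i|^2\to\frac12,\qquad\int\eta_iF_iv_i^2\to1 .
\]
Apply Lemma \ref{lem:moment} with an exponent between $a$ and $1$, so that its error terms are $o(E_i)$. Then \eqref{eq:M0} gives $\lambda_i=(2+o(1))E_i$, and \eqref{eq:M1} gives $\int\eta_iF_i|\na^2v_i|^2=(-1+o(1))E_i$. Thus the tensors $T_i=E_i^{-1/2}\na^2v_i$ satisfy
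\begin{equation}\label{eq:minusone}
\int\eta_i|T_i|^2=1,\qquad\int\eta_iF_i|T_i|^2\to-1 .
\end{equation}

By \eqref{eq:B2} and interior elliptic estimates, a subsequence of $T_i$ converges in $C^\infty_{\mathrm{loc}}$ to a tensor $T$ on $\bar M$ with $\int|T|^2\le1$ and $\LL T=\frac12T$. Fix $c\ge m/2+1$. For large $i$, \eqref{eq:capture} shows that $F_i\ge0$ outside the compact set $\{\bar f\le c\}$, and $\eta_i=1$ on that set. So \eqref{eq:minusone} yields
\[
\int_{\{\bar f\le c\}}\bar F|T|^2\le-1 .
\]
Letting $c\to\infty$, we contradict Lemma \ref{lem:sign}.
\end{proof}

\begin{thm}\label{thm:complete}
Suppose that every $\Omega_i$ has height $\infty$. Then, along a subsequence, $\Omega_i$ is isometric to $(N,g_i')\times\R^d$, where $(N,g_i',f_i')$ are Ricci shrinkers and $(g_i',f_i')\to(g_N,n/2)$ smoothly.
\end{thm}

\begin{proof}
Let $1\le j\le d$. If $\na^2v_{i,j}\not\equiv0$, we can choose $\tau_i\ge i$ so large that
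\[
\int_{\{f_i\le\tau_i\}}|\na^2v_{i,j}|^2>e^{-\tau_i/2}.
\]
By Proposition \ref{prop:hess}, this happens for only finitely many $i$. So for large $i$ the fields $\na v_{i,1},\dots,\na v_{i,d}$ are parallel, and by Lemma \ref{lem:spec} they are linearly independent. Since $\Omega_i$ is complete, their flows give an isometry
\[
\Omega_i\cong N_i\times\R^d,\qquad N_i=\{v_{i,1}=\dots=v_{i,d}=0\}.
\]
On $N_i$ we have $\la\na f_i,\na v_{i,j}\ra=\Delta v_{i,j}+\mu_{i,j}v_{i,j}=0$. Hence \eqref{eq:shrinker} and \eqref{eq:normal} restrict to $N_i$, which is therefore a Ricci shrinker.

By Lemma \ref{lem:spec} and the implicit function theorem, $N_i$ contains the graph of a map $N\to\R^d$, and these maps tend to $0$ smoothly. The graph is open and closed in $N_i$, and $N_i$ is connected because $\Omega_i$ is. So $N_i$ equals the graph. Pulling $(g_i,f_i)$ back to $N$ along it gives $(g_i',f_i')$.
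\end{proof}

\section{Proof of the main theorem}

Throughout this section, $(M_i,g_i,f_i,p_i)$ is a sequence as in Theorem \ref{thm:split}. The entropy of a shrinker is $\mmu(g)=\log\int(4\pi)^{-m/2}e^{-f}\dV_g$.

\begin{lem}\label{lem:smooth}
After passing to a subsequence, $\mmu(g_i)\ge-A$ for a constant $A$, and $(M_i,g_i,f_i)$ converges to $(\hat M,\hat g,\hat f)$ in the sense of Definition \ref{def:conv}.
\end{lem}

\begin{proof}
We use the compactness theory of Li--Li--Wang \cite[Proposition 5.8 and Theorem 1.1]{LLW21}. If $m$-dimensional shrinkers converge in the pointed Gromov--Hausdorff sense to a smooth $m$-manifold, then their entropies are bounded below, and a subsequence of the metrics and potentials converges in the pointed $C^\infty$ Cheeger--Gromov sense. This is stated there for $m\ge4$. For $m\le3$ it follows from the classification, since the curvature is then parallel and uniformly bounded.

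The limit potential and $\hat f$ have the same Hessian, are both critical at $\hat p$, and both satisfy \eqref{eq:normal}. So they are equal. Finally, \eqref{eq:growth} places $\{f_i\le c\}$ in a ball of fixed radius about $p_i$, which gives \eqref{eq:capture}.
\end{proof}

If $d=0$, then $M_i$ is diffeomorphic to $\hat M$ for large $i$, and Theorem \ref{thm:split} follows by lifting to $N$. If $d\ge1$ and $\Gamma$ is trivial, it follows from Theorem \ref{thm:complete}. In view of Proposition \ref{prop:compact}, \emph{Theorem \ref{thm:main} is now proved for $N\times\R^d$}.

Next, we consider quotients with $d\ge1$. The task is to extend the cover $\bar M\to\hat M$ over $M_i$, and a curvature bound is enough for this.

\begin{lem}\label{lem:cover}
Suppose that $s_i\in(0,\infty]$ tend to $\infty$ and that $|\Rm|\le K$ on $\{f_i\le s_i\}$, with $K$ independent of $i$. Then there is a constant $c$ such that $f_i$ has no critical point in $\{c\le f_i\le s_i\}$. For large $i$, the set $\{f_i<s_i\}$ has a normal cover $\Omega_i$ with group $\Gamma$, and the domains $\Omega_i$ converge to $(\bar M,\bar g,\bar f)$.
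\end{lem}

\begin{proof}
Choose $c>n/2$ so large that $|\na f_i|^2=f_i-\Sc\ge1$ on $\{c\le f_i\le s_i\}$. The gradient flow retracts $\{f_i<s_i\}$ onto $\{f_i\le c\}$. Likewise, $\hat M$ retracts onto $\{\hat f\le c\}$. Since $c$ is a regular value of $\hat f$, Lemma \ref{lem:smooth} shows that $\phi_i^{-1}\{f_i\le c\}$ is isotopic to $\{\hat f\le c\}$ for large $i$. We may take the $U_i$ to be sublevel sets of $\hat f$ with $\phi_i(U_i)\subset\{f_i<s_i\}$. Then $\{f_i<s_i\}$ is connected, and $\phi_i$ identifies its fundamental group with $\pi_1(\hat M)$. Let $\Omega_i$ be the cover that corresponds to $\pi_1(\bar M)$. The maps $\phi_i$ lift to $\Gamma$-equivariant embeddings, and these give the convergence.
\end{proof}

We recall two results of Li--Wang, which hold on every shrinker without any global curvature assumption.
\begin{itemize}
\item No local collapsing \cite[Theorem 22]{LW20}: if $\mmu(g)\ge-A$ and $\Sc\le r^{-2}$ on $B(x,r)$, then $|B(x,r)|\ge c(m,A)r^m$.
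\item Pseudolocality \cite[Theorem 1.6]{LW24b}, see also \cite[Theorem 24]{LW20}: for each $\beta\in(0,1)$ there is $\ep=\ep(m,\beta)\in(0,1)$ such that, if $|B(x,1)|\ge\beta$ and $|\Rm|\le\beta^{-2}$ on $B(x,1)$, then $|\Rm_{g(\sigma)}|(x)\le\ep^{-2}$ for $0\le\sigma\le\ep^2$.
\end{itemize}

\begin{lem}\label{lem:pseudo}
Given $m$, $A$ and $K$, there are constants $\theta\in(0,\frac14)$, $K'$ and $t_0$ with the following property. If an $m$-dimensional shrinker satisfies $\mmu(g)\ge-A$, and $|\Rm|\le K$ on $\{f<t\}$ for some $t\ge t_0$, then $|\Rm|\le K'$ on $\{f\le(1+4\theta)t\}$.
\end{lem}

\begin{proof}
By the two results above, there is $\sigma\in(0,1)$ with $K':=1/\sigma>K$ such that $|\Rm_{g(\sigma)}|(x)\le K'$ whenever $|\Rm|\le K$ on $B(x,1)$. For such $x$,
\begin{equation}\label{eq:pseudo}
|\Rm|(\psi^\sigma(x))=(1-\sigma)|\Rm_{g(\sigma)}|(x)<K' .
\end{equation}
Put $\theta=\sigma/4$, and suppose that $|\Rm|\ge K'$ somewhere in $\{f\le(1+\sigma)t\}$. Choose such a point $y$ with $f(y)$ least. Then $f(y)\ge t$, and we may assume $t>m/2$. By \eqref{eq:basic}, $f$ has no local minimum above the level $m/2$. So $\{f\le f(y)\}$ is the closure of $\{f<f(y)\}$, and $|\Rm|\le K'$ on it.

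Write $y=\psi^\sigma(x)$. The curve $\psi^\rho(x)$, $0\le\rho\le\sigma$, lies in $\{f\le f(y)\}$. By \eqref{eq:normal}, the derivative of $(1-\rho)f$ along it is $-\Sc$. Hence
\[
f(x)=(1-\sigma)f(y)+\int_0^\sigma\Sc(\psi^\rho(x))\,\mathrm d\rho\le(1-\sigma^2)t+C(m).
\]
Since $\sqrt f$ is $\frac12$-Lipschitz, $B(x,1)\subset\{f<t\}$ if $t_0$ is large. Then \eqref{eq:pseudo} contradicts the choice of $y$.
\end{proof}

\begin{prop}\label{prop:bound}
Let $K=1+\max|\Rm_{\hat g}|$. Then $|\Rm|<K$ on all of $M_i$ for large $i$.
\end{prop}

\begin{proof}
Otherwise, along a subsequence, we choose $x_i\in M_i$ with $|\Rm|(x_i)\ge K$ and with $t_i=f_i(x_i)$ least. By Lemma \ref{lem:smooth}, $t_i\to\infty$. By Lemma \ref{lem:pseudo}, $|\Rm|\le K'$ on $\{f_i\le s_i\}$, where $s_i=(1+4\theta)t_i$. Let $\Omega_i$ be the covers from Lemma \ref{lem:cover}, and let $v=(v_1,\dots,v_d)$ be the eigenfunctions on $\Omega_i$ from Lemma \ref{lem:spec}, with eigenvalues $\mu_j$. We drop the index $i$, which is always taken large. Constants $C$ are independent of $i$.

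\textbf{Step 1: pointwise estimates.}
Apply Proposition \ref{prop:hess} with $\tau=(1+3\theta)t$ and $a=(1+2\theta)/(1+3\theta)$. Removing the weight, we obtain
\[
\int_{\{f\le(1+\theta)t\}}|\na^2v_j|^2\,\dV_g\le e^{-\theta t}.
\]
Let $y\in\{f\le t\}$, so that $B(y,2)\subset\{f\le(1+\theta)t\}$. For $\sigma\le0$, the map $\psi^\sigma$ does not increase $f$, so $|\Rm_{g(\sigma)}|\le K'$ on $\{f\le s\}$. Shi's local estimates \cite{Shi89} then bound all derivatives of $\Rm$, and hence of $\na^2f$, on $B(y,1)$. By no local collapsing, the injectivity radius at $y$ is bounded below; passing to a cover does not decrease it. Moreover, $|\na f|\le\sqrt{2t}$ on $B(y,1)$. So \eqref{eq:B2} has uniformly controlled coefficients after $B(y,t^{-1/2})$ is rescaled to unit size. Interior elliptic estimates give
\[
|\na^2v_j|+|\na^4v_j|\le Ct^{m/4+1}e^{-\theta t/2}\quad\text{on }\{f\le t\}.
\]
By the Ricci identity, the contraction of $\Rm$ with $\na v_j$ is an antisymmetrization of $\na^3v_j$. Differentiating this and using the second Bianchi identity gives $|\na_{\na v_j}\Rm|\le C(|\na^4v_j|+|\Rm||\na^2v_j|)$. Therefore
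\begin{equation}\label{eq:point}
|\Delta v_j|+|\na_{\na v_j}\Rm|\le e^{-\theta t/4}\quad\text{on }\{f\le t\}.
\end{equation}

\textbf{Step 2: moving back to a fixed level.}
Let $X=\sum_jv_j\na v_j=\frac12\na|v|^2$. By \eqref{eq:point} and $\mu_j\to\frac12$,
\begin{equation}\label{eq:X}
\la\na f,X\ra=\sum_jv_j(\Delta v_j+\mu_jv_j)\ge\frac14|v|^2\quad\text{wherever }f\le t\text{ and }|v|\ge1 .
\end{equation}
Take $c$ as in Lemma \ref{lem:cover}. By Lemma \ref{lem:spec}, we may enlarge $c$, independently of $i$, so that $|v|>1$ on $\{f=c\}$. Every point of the compact set $\{c\le f\le t\}$ lies on a gradient line of $f$ that starts on $\{f=c\}$. By \eqref{eq:X}, $|v|$ increases along these lines. So $|v|>1$ throughout $\{c\le f\le t\}$.

Now follow the vector field $-X/|v|^2$ from a lift of $x_i$. By \eqref{eq:X}, $f$ decreases at a rate of at least $\frac14$, so the curve reaches $\{f=c\}$ within time $4t$. By \eqref{eq:point}, $|\Rm|$ changes along it at a rate of at most $Ce^{-\theta t/4}$. Hence
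\[
K\le|\Rm|(x_i)\le\max_{\{f=c\}}|\Rm|+Cte^{-\theta t/4}.
\]
As $i\to\infty$, the right side tends to $K-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
The case $d=0$ was treated after Lemma \ref{lem:smooth}. For $d\ge1$, Proposition \ref{prop:bound} allows us to apply Lemma \ref{lem:cover} with $s_i=\infty$. The resulting covers $\Omega_i\to M_i$ split by Theorem \ref{thm:complete}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the theorem fails, there is a sequence as in Theorem \ref{thm:split} with no $M_i$ isometric to $\hat M$. By that theorem and Proposition \ref{prop:compact}, along a subsequence $M_i=\bar M/\Gamma_i$, where $\Gamma_i$ is a group of isometries of order $|\Gamma|$. The lift of $f_i$ differs from $\bar f$ by a function with zero Hessian, that is, by an affine function of $z$. By \eqref{eq:normal}, the lift equals $\bar f$ after a translation of $\R^d$. So $\Gamma_i$ lies in the group $G$ of isometries of $\bar M$ that preserve $\bar f$. This is a compact Lie group, because it preserves the compact set $N\times\{0\}$.

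After passing to a subsequence, the groups $\Gamma_i$ converge to a subgroup $\Gamma_\infty\subset G$ of order at most $|\Gamma|$. By the theorem of Montgomery--Zippin \cite{MZ42}, every subgroup in a small enough neighborhood of a compact subgroup of a Lie group is conjugate into that subgroup. Comparing orders, we see that $\Gamma_i$ is conjugate to $\Gamma_\infty$ for large $i$. Thus the $M_i$ are copies of the single shrinker $\bar M/\Gamma_\infty$, with base points in its compact minimum set. Their pointed limit $\hat M$ is then isometric to each of them, a contradiction.
\end{proof}

\end{document}
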